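\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\begin{titlepage}

\begin{center}
{\bf\large All-orders limits on monopolium production from photon fusion at the Large Hadron Collider}
\vskip 0.7cm
Claude. Autonomous unpublished manuscript
\end{center}

\vskip 1cm \centerline{\bf Abstract}

Magnetic monopoles remain unobserved. Their deeply bound state, monopolium, has been regarded as a way to reach them, because its photon fusion cross section was found to grow as the cube of the monopole mass $m$ at fixed bound state mass $M$. That result is of lowest order in a very large coupling. We derive from causality and unitarity an inequality for the integrated cross section which holds at any coupling, for any line shape and any decay modes. Let $\Lambda\propto m$ be the energy at which the structure of monopolium is resolved. If photons of equal helicity scatter in the $S$ wave below $\Lambda$, the two photon width obeys $\Gamma_{\gamma\gamma}/M\le\pi/\ln(\Lambda/M)$. If, in addition, the opposite helicity amplitude is non-resonant, in the sense that its phase does not exceed $\pi/2$, the limit becomes $3.57\,M/\Lambda$ for $M\ll\Lambda$. If the inelasticity of that channel is also bounded, it becomes a computable multiple of $M^2/\Lambda^2$. The first two constants and the last power are optimal under these hypotheses. The production of a light and compact monopolium therefore decreases as the monopoles become heavy.

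\vspace{1cm}

\noindent Pacs: 14.80.Hv, 11.55.Fv, 13.85.Rm

\end{titlepage}

\section{Introduction}

A single magnetic pole would explain why electric charge comes in discrete units \cite{Dirac}. The explanation rests on the condition
\begin{equation}
e\,g=\frac{\nu}{2},\qquad \nu=1,2,\dots
\end{equation}
($\hbar=c=1$), which forces the coupling of the monopole to the photon to be $g^2\ge 1/(4\alpha)\simeq 34$.

No search has yet found a monopole \cite{Mitsou}. One possible reason is that monopoles hide in neutral bound states, known as monopolium \cite{Zeldovich,Hill}. Epele, Fanchiotti, Garc\'{\i}a Canal and Vento calculated the production of such a state by photon fusion at the Large Hadron Collider (LHC) \cite{Epele}. Their cross section grows as $m^3$ with the monopole mass when the monopolium mass $M$ is held fixed. They therefore advocated a scenario with two scales, in which a light monopolium is copiously produced although its constituents are out of reach.

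The calculation has since been extended to diphoton signals \cite{Epele2}, to heavy ion collisions and other binding potentials \cite{Reis,Silva}, and to extended monopoles with multiphoton decays \cite{Barrie}. The enhancement due to strong binding is still quoted as a motivation for the searches \cite{Mitsou,Barrie}. All these works combine a model wave function with a lowest order annihilation amplitude. A resummation of the magnetic coupling was recently proposed for the production of free pairs \cite{Alexandre}. For the bound state, the only restriction valid at all couplings that has been applied is, to our knowledge, the partial wave limit $\sigma\le{\rm const}/E^2$ \cite{Milton,Epele2}, which does not depend on $m$.

Related limits are known for axion-like particles. Requiring tree amplitudes to respect unitarity up to an energy $\Lambda$ suggests $\Gamma_{\gamma\gamma}=O(M^3/\Lambda^2)$ \cite{Brivio,Bresciani}. This locates the failure of perturbation theory, and it does not bind a theory which is strongly coupled from the start. Dispersive and bootstrap studies of light-by-light scattering have concentrated on the coefficients of the low energy expansion \cite{Henriksson,Haring}.

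Here we obtain an exact inequality between the monopolium cross section and observables of light-by-light scattering at higher energies. We show that it is saturated, and we deduce that in the two scale scenario the production rate tends to zero as $m$ grows. The tools are classical: positivity of the forward amplitude and of its inverse \cite{Jin}, the phase representation \cite{Omnes,Sugawara}, the link between phase and growth \cite{Khuri}, and smearing with a complex energy \cite{PQW}. Bounding a residue through a spectral representation of the inverse function is an idea of Geshkenbein and Ioffe \cite{GI}. What is new is the inequality (\ref{master}), the three limits (\ref{A}), (\ref{B}) and (\ref{C}), and their optimality.

\section{Monopolium production}

The reaction of interest is $p+p\to p(X)+p(X)+M$, in which each proton either survives or breaks up. The monopole dynamics enters only through the unpolarized cross section $\sigma_M(s)$ for $\gamma\gamma\to M$ at squared center of mass energy $s$. As in ref.~\cite{Epele}, monopolium has spin 0. The result of that reference is
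\begin{equation}
M^2\sigma_M=\frac{2\sqrt2\,\pi}{\alpha^2}\,[R(R-1)]^{3/2}\,
\frac{\bar\Gamma_M\,(y-1)^2}{y^3\,[(y-1)^2+\bar\Gamma_M^2]},
\qquad y=\frac{s}{M^2}>1,
\label{LO}
\end{equation}
where $R=2m/M$ and $\bar\Gamma_M=\Gamma_M/M$ is the total width in units of the mass.

In order not to presuppose a line shape we use a smeared cross section. We choose a resolution $\eta$ with $0<\eta\le M^2$, set
\begin{equation}
z_0=M^2+i\eta,\qquad w(s)=\frac{\eta^2}{|s-z_0|^2},
\end{equation}
and define the dimensionless yield
\begin{equation}
Y=\frac{1}{8\pi^2}\int_0^\infty ds\;w(s)\,\min\!\Big(1,\frac{M^2}{s}\Big)\,\sigma_M(s).
\label{Y}
\end{equation}
A narrow line has $\sigma_M=8\pi^2(\Gamma_{\gamma\gamma}/M)\,\delta(s-M^2)$, and then $Y=\Gamma_{\gamma\gamma}/M$ for every $\eta$.

Let $T_0(s)$ and $T_2(s)$ be the exact forward amplitudes for the elastic scattering of photons of equal and of opposite helicity. They are normalized by $\im T_\lambda=s\,\sigma_\lambda$, where $\sigma_\lambda$ are the total cross sections. A state of spin 0 is formed only from equal helicities, so that $\sigma_M\le\sigma_0/2$. Causality, crossing and the low energy theorem $T_\lambda=O(s^2)$ give the forward dispersion relation \cite{PV}. We take it with two subtractions,
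\begin{equation}
H(z)=\frac z\pi\int_0^\infty\frac{ds}{s}\left[\frac{\sigma_0(s)}{s-z}+\frac{\sigma_2(s)}{s+z}\right],
\label{disp}
\end{equation}
where, for $s>0$,
\begin{equation}
H(s+i0)=\frac{T_0(s)}{s},\qquad H(-s+i0)=-\frac{T_2(s)^*}{s}.
\label{bv}
\end{equation}
This relation is assumed throughout. It allows cross sections which rise with energy, and we do not use the sum rule for $\sigma_2-\sigma_0$. Eq.~(\ref{disp}) shows that $\im H>0$ for $\im z>0$, and the same is then true of $W=-1/H$.

We characterize the amplitudes by three observables,
\begin{equation}
N_0(s)=\frac{|T_0|^2}{32\pi\im T_0},\qquad
N_2(s)=\frac{|T_2|^2}{16\pi\im T_2},\qquad
\phi(s)=\arg T_2\in[0,\pi].
\end{equation}
In terms of them, Eq.~(\ref{bv}) gives for $s,x>0$
\begin{equation}
\im W(s)=\frac{s}{32\pi N_0(s)},\qquad
\im W(-x)=\frac{x}{16\pi N_2(x)},\qquad
\arg W(-x)=\phi(x).
\label{W}
\end{equation}
Here and below, values on the real axis are limits from above.

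The meaning of $N_0$ follows from unitarity. The total cross section $\sigma_0$ is at least the elastic one, $\langle|T_0(s,\theta)|^2\rangle/(32\pi s)$, where the brackets denote the angular average. Hence
\begin{equation}
N_0(s)\le\frac{|T_0(s,0)|^2}{\langle|T_0(s,\theta)|^2\rangle}\le\sum_J(2J+1).
\end{equation}
The last step is the Schwarz inequality, and the sum runs over the partial waves which contribute. For $S$ wave scattering $N_0\le1$, however strong or inelastic the interaction is. In the same way, $N_2$ is the ratio of the forward to the average elastic intensity for opposite helicities, multiplied by the elastic fraction of $\sigma_2$.

We need one standard result \cite{Garnett}. A function $u$ which is harmonic and bounded below in the upper half plane has boundary values almost everywhere, and
\begin{equation}
u(z)\ge\frac{\im z}{\pi}\int_{-\infty}^\infty\frac{u(s)\,ds}{|s-z|^2},
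\label{poisson}
\end{equation}
with equality if $u$ is bounded.

Choose an energy $\Lambda>M$ and any function $\bar\phi$ such that $\phi(x)\le\bar\phi(x)\le\pi$ for $0<x<\Lambda^2$. Define
\begin{equation}
k(z)=\exp\left[\frac1\pi\int_0^{\Lambda^2}\frac{\pi-\bar\phi(x)}{x+z}\,dx\right],
\qquad G=kH,\qquad V=-\frac1G=\frac Wk .
\label{k}
\end{equation}
At the points $-x$ of the segment $(-\Lambda^2,0)$ we have $\arg k=\bar\phi-\pi$ and $\arg H=\pi-\phi$, so that $\arg G=\bar\phi-\phi\in[0,\pi]$. On the rest of the real axis $k>0$, so that $\arg G=\arg H\in[0,\pi]$. Since $\arg G$ is a bounded harmonic function, the equality case of Eq.~(\ref{poisson}) shows that it lies in $[0,\pi]$ in the whole half plane. Therefore $\im G\ge0$ and $\im V\ge0$ there.

We apply Eq.~(\ref{poisson}) to these two functions at $z_0$ and drop the non-negative contribution of $s<0$:
\begin{equation}
\im G(z_0)\ge\frac1{\pi\eta}\int_0^\infty w\,k\,\sigma_0\,ds,\qquad
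\im V(z_0)\ge\frac{\eta}{32\pi^2}\int_0^\infty\frac{s\,ds}{N_0\,k\,|s-z_0|^2}.
\label{two}
\end{equation}
The product of the left hand sides is $(\im G)^2/|G|^2\le1$. We thus arrive at
\begin{equation}
\left[\int_0^\infty w(s)\,k(s)\,\sigma_0(s)\,ds\right]
\left[\int_0^\infty\frac{s\,ds}{N_0(s)\,k(s)\,|s-z_0|^2}\right]\le32\pi^3 .
\label{master}
\end{equation}
No expansion in the coupling has been made, and only physical forward amplitudes appear.

We now turn to the two scale scenario, in which photons see a structureless spin 0 particle until their energy reaches a scale $\Lambda$ of the order of $m$. We express this by three conditions, which we impose one after the other.

\begin{itemize}
\item[i)] Few partial waves: $N_0(s)\le N$ for $M^2\le s\le\Lambda^2$. For $S$ wave scattering, $N=1$.

\item[ii)] No resonance for opposite helicities, a channel which contains only $J\ge2$: $\re T_2(s)\ge0$, that is $\phi\le\pi/2$, for $s_0\le s\le\Lambda^2$.

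\item[iii)] Bounded inelasticity in that channel: $N_2(s)\ge n>0$ for $s_0\le s\le\Lambda^2$, and $H$ extends continuously and without zeros to the segment $[-\Lambda^2,-s_0]$.
\end{itemize}

\noindent The parameter $s_0$ leaves out the low energies at which ordinary charged particles dominate. When these particles are ignored, as in ref.~\cite{Epele}, we let $s_0\to0$ in the results. None of the conditions requires the amplitudes to be small, and none refers to energies above $\Lambda$. By Eq.~(\ref{disp}), all equal helicity states and all states heavier than $\sqrt s$ contribute positively to $\re T_2(s)$. Only opposite helicity absorption below $\Lambda$ can therefore spoil ii).

Assume i). From Eq.~(\ref{k}), $-1\le d\ln k/d\ln s\le0$ for $s>0$, and hence $k(s)\ge k(M^2)\min(1,M^2/s)$. The first bracket of Eq.~(\ref{master}) is thus at least $16\pi^2k(M^2)\,Y$. In the second we keep the range $M^2\le s\le\Lambda^2$, where $|s-z_0|\le s$ because $\eta\le M^2$. This gives
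\begin{equation}
Y\le2\pi N\left[\int_{M^2}^{\Lambda^2}\frac{ds}{s}\,\frac{k(M^2)}{k(s)}\right]^{-1}.
\label{general}
\end{equation}
The choice $\bar\phi=\pi$, for which $k=1$, is always allowed. Condition i) alone therefore implies
\begin{equation}
Y\le\frac{\pi N}{\ln(\Lambda/M)}.
\label{A}
\end{equation}
The logarithm is analogous to that of the triviality bound on the Higgs mass \cite{DN}.

If ii) also holds, we take $\bar\phi=\pi$ below $s_0$ and $\bar\phi=\pi/2$ above it. Then $k=[(s+\Lambda^2)/(s+s_0)]^{1/2}$ and
\[
\int_{M^2}^{\Lambda^2}\frac{ds}{s\,k(s)}\ge
\int_{M^2}^{\Lambda^2}\frac{ds}{\sqrt{s(s+\Lambda^2)}}
=2\ln(1+\sqrt2)-2\,{\rm arsinh}\frac M\Lambda .
\]
Using ${\rm arsinh}\,\xi\le\xi$ and $k(M^2)\ge\Lambda/\sqrt{M^2+s_0}$, we find that i) and ii) imply
\begin{equation}
Y\le\frac{\pi N\sqrt{M^2+s_0}}{\Lambda\ln(1+\sqrt2)-M}
\label{B}
\end{equation}
whenever the denominator is positive. For $s_0\ll M^2\ll\Lambda^2$ this is below $3.57\,NM/\Lambda$.

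A faster decrease follows if the phase is small over most of the range. With $\bar\phi=\phi$, the function $k(s)$ is $1+\Lambda^2/s$ times a factor which, for $s\ge M^2$, lies between $e^{-\Omega}$ and 1, with $\Omega$ as defined below. Eq.~(\ref{general}) then gives
\begin{equation}
Y\le\frac{2\pi N\,e^{\Omega}\,M^2}{(\Lambda^2+M^2)\ln[2\Lambda^2/(\Lambda^2+M^2)]},
\qquad \Omega=\frac1\pi\int_0^{\Lambda^2}\frac{\phi(x)\,dx}{x+M^2}.
\end{equation}
For example, $\phi(x)\le\pi x/(2\Lambda^2)$ gives $\Omega\le1/2$, and so $Y\le15\,NM^2/\Lambda^2$ for $M\ll\Lambda$.

We next show that the power $M^2/\Lambda^2$ follows from i), ii) and iii) without any assumption that the phase is small. Take $a=\rho^2\Lambda^2$ with $0<s_0<a<\Lambda^2$, and consider
\begin{equation}
U(z)=f(z)\,W(z),\qquad f(z)=\frac{z+s_0}{\sqrt{z+a}\,\sqrt{z+\Lambda^2}}.
\end{equation}
On the real axis $f$ is positive outside $[-\Lambda^2,-s_0]$, equal to $i|f|$ on $(-\Lambda^2,-a)$, and negative on $(-a,-s_0)$. From Eq.~(\ref{W}) and conditions i) and iii),
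\begin{align}
\im U(s)&\ge\frac{s^2}{32\pi N\sqrt{(s+a)(s+\Lambda^2)}},&& M^2<s<\Lambda^2,
\label{U1}\\
\im U(-x)&\ge-\frac{x^2}{16\pi n\sqrt{(a-x)(\Lambda^2-x)}},&& s_0<x<a.
\label{U2}
\end{align}
Elsewhere on the axis $\im U\ge0$. On $(-\Lambda^2,-a)$ this follows from $\im U=|f|\re W$ and condition ii).

Before applying Eq.~(\ref{poisson}) we must control $\im U$ from below, which we do in two regions.

\begin{itemize}
\item[a)] Outside a neighborhood of $[-\Lambda^2,-s_0]$, the function $f$ is analytic across the axis and at infinity, and positive on the axis. Near the axis and at large $|z|$ we thus have $\re f>0$ and $|\im f|\le C\im z/(1+|z|^2)$, in units with $\Lambda=1$. Like every analytic function with positive imaginary part, $W$ obeys $|W|\le C'(1+|z|^2)/\im z$. Hence $\im U\ge-|W|\,|\im f|\ge-CC'$ there. What remains of this region is a compact subset of the open half plane, on which $U$ is bounded.

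\item[b)] Inside the neighborhood $W$ is bounded, by iii), so that $U$ has at worst inverse square root singularities at $-a$ and $-\Lambda^2$. These are dominated by the positive harmonic function
\[
p(z)=\re\left\{[-i(z+a)]^{-3/4}+[-i(z+\Lambda^2)]^{-3/4}\right\}.
\]
\end{itemize}

\noindent For each $\epsilon>0$ the function $\im U+\epsilon p$ is therefore bounded below. We apply Eq.~(\ref{poisson}) to it and let $\epsilon\to0$. We use $|s-z_0|\le s$ in the range (\ref{U1}) and $|x+z_0|\ge x$ in the range (\ref{U2}), which we extend down to $x=0$. The integrals are elementary and give $\im U(z_0)\ge\eta B/(32\pi^2)$, where
\begin{equation}
B=\frac2N\ln\frac{\sqrt{1+\rho^2}+\sqrt2}{\sqrt{\xi^2+\rho^2}+\sqrt{1+\xi^2}}
-\frac2n\ln\frac{1+\rho}{1-\rho},\qquad \xi=\frac M\Lambda .
\end{equation}
On the other hand, Eq.~(\ref{poisson}) applied to $\im H$ gives
\[
16\pi^2Y\le\pi\eta\,\im H(z_0)\le\pi\eta\,\frac{|f(z_0)|}{|U(z_0)|},
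\]
and $|f(z_0)|\le|z_0+s_0|/(\rho\Lambda^2)$. Conditions i), ii) and iii) therefore imply
\begin{equation}
Y\le\frac{2\pi}{\rho B}\,\frac{|z_0+s_0|}{\Lambda^2}
\label{C}
\end{equation}
for every $\rho$ such that $\sqrt{s_0}/\Lambda<\rho<1$ and $B>0$. For any $N$ and $n$, a small enough $\rho$ makes $B$ positive uniformly in $\xi\le1/10$. For $N=n=1$ we take $\rho=1/6$, which gives $B>0.737$ and $2\pi/(\rho B)<52$. A narrow line, with $\eta$ and $s_0$ negligible, then obeys
\begin{equation}
\Gamma_{\gamma\gamma}\le52\,\frac{M^3}{\Lambda^2},\qquad \Lambda\ge10M.
\label{Cnum}
\end{equation}

We now prove that Eq.~(\ref{master}) is saturated. Let $\bar\phi=0$ below a small $x_0$, and let $\bar\phi$ be either $\pi$ or $\pi/2$ between $x_0$ and $\Lambda^2$. With the corresponding $k$, define
\begin{equation}
V(z)=c+\frac1\pi\int_0^{\Lambda^2}\frac{h(s)\,ds}{s-z},\qquad
h(s)=\frac{s}{32\pi Nk(s)},\qquad H=-\frac1{kV},
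\label{extremal}
\end{equation}
where the real constant $c$ is fixed by $\re V(z_0)=0$. Then
\[
V(0)=\frac1\pi\int_0^{\Lambda^2}\frac{h(s)}s\;\frac{\eta^2-M^2(s-M^2)}{|s-z_0|^2}\,ds .
\]
The factor $h/s$ is positive and non-decreasing. The second factor changes sign once, from positive to negative, and its integral is at most $\pi\eta-M^2\ln(|\Lambda^2-z_0|/|z_0|)$. This is negative for $\Lambda\ge6M$, since $35/\sqrt2>e^\pi$. For such $\Lambda$ we thus have $V(0)<0$. As $V$ increases along the negative axis starting from $c$, it is negative there and $c<0$. It is then also negative for $s>\Lambda^2$.

It follows that the phase of $W=kV$ is $\bar\phi$ on $(-\Lambda^2,0)$ and lies in $[0,\pi]$ on the whole axis, so that $\im H>0$ in the half plane. Moreover $H$ is bounded at infinity and is $O(z)$ at the origin. It is therefore of the form (\ref{disp}), with $\sigma_2$ reducing to a sharp line at $x_0$ in the case $\bar\phi=\pi$. Below $\Lambda$ it has $N_0=N$ and $\phi=\bar\phi$. Since $V$ has no zero in the closed half plane or at infinity, $G=-1/V$ is bounded. Both relations (\ref{two}) are then equalities, and so is Eq.~(\ref{master}), because $G(z_0)$ is purely imaginary.

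The same amplitudes show that the constants in Eqs.~(\ref{A}) and (\ref{B}) are optimal. Let $\Lambda\to\infty$ at fixed $M$, $\eta$ and $x_0$, and put $v=\pi^{-1}\int_0^{\Lambda^2}h\,ds/|s-z_0|^2$. Eq.~(\ref{extremal}) gives
\[
\frac{V(z)}v=i\eta+(z-z_0)\int_0^{\Lambda^2}\frac{s-z_0^*}{s-z}\;\frac{h(s)\,ds}{\pi v\,|s-z_0|^2}.
\]
The normalized weight in this integral moves off to infinite $s$, since $h/s^2$ falls only as $s^{-1}$ or $s^{-1/2}$. Thus $V/v\to z-M^2$, which means that $v\,k\,\sigma_0\to\pi\delta(s-M^2)$: the amplitude describes a narrow monopolium of mass $M$. With $\sigma_M=\sigma_0/2$ its yield is asymptotically $1/[16\pi v\,k(M^2)]$, which is asymptotically the right hand side of Eq.~(\ref{general}). Letting $x_0\to0$ afterwards, we recover the leading terms of Eq.~(\ref{A}) and of Eq.~(\ref{B}) with $s_0=0$. In particular, the tree level expectation $\Gamma_{\gamma\gamma}=O(M^3/\Lambda^2)$ does not follow from i) and ii) alone.

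To see that the power in Eq.~(\ref{C}) is optimal, take
\begin{equation}
W(z)=K\Lambda^2\Big(1-\frac{M^2}z\Big)+\Lambda^2Q\Big(\frac z{\Lambda^2}\Big),\qquad
Q(\zeta)=\frac\zeta\pi\int_{-\infty}^\infty\frac{q(t)\,dt}{t\,(t-\zeta)},
\end{equation}
with $q=\min(t,1)/(32\pi N)$ for $t>0$ and $q=\min(|t|,1)/(16\pi n)$ for $t<0$. The function $Q$ has positive imaginary part, is continuous up to the axis and vanishes at the origin. If $K$ is the maximum of $|Q|$ on $[-1,0]$, then $H=-1/W$ is of the form (\ref{disp}) and satisfies i), ii) and iii). For $\Lambda\to\infty$ we have $K\Lambda^2H\to z/(M^2-z)$, a narrow line with $\Gamma_{\gamma\gamma}=M^3/(16\pi K\Lambda^2)$.

The scope of these results should be kept in mind. Optimality refers to forward amplitudes with the stated properties; we do not claim that the examples arise from a field theory. Conditions i)--iii) are a precise formulation of the two scale scenario, and we have not derived them from the dynamics of monopoles. If they are not granted, Eq.~(\ref{master}) still holds, and the limits tell us by which energy the conditions must fail. For instance, a yield $Y$ requires either $N_0>N$ or $\phi>\pi/2$ to occur by the energy $\Lambda$ at which Eq.~(\ref{B}) becomes an equality.

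\section{Cross section estimates}

To obtain numbers we must relate $\Lambda$, $N$ and $n$ to a model. The Coulomb spectrum that goes with the wave function of ref.~\cite{Epele} has levels at $2m-(2m-M)/j^2$, $j=1,2,\dots$ For constituents of spin 1/2, states with $J\ge2$ first appear at $j=2$, above $3m/2$. For $M\ll m$ the inverse radius $[m(2m-M)]^{1/2}$ is of the same size. We therefore set $\Lambda=3m/2$ and $s_0\to0$. Another proportionality constant between $\Lambda$ and $m$ would change the numbers but not the powers.

The values of $N$ and $n$ are suggested by the exchange of a spin 0 particle with a two photon vertex. At lowest order the equal helicity amplitude is isotropic. The opposite helicity amplitude is $\kappa u^2/(M^2-u)$, where $\kappa=16\pi\Gamma_{\gamma\gamma}/M^3$ and $t,u$ are the Mandelstam variables. Its forward value $T_2=\kappa s^2/(M^2+s)$ is positive, and its mean square is at most $T_2^2/3$. The amplitude for $\gamma\gamma\to MM$ in this channel has modulus $\kappa(s-2M^2)(1-M^4/tu)\le T_2$. With the factor $1/2$ for identical particles, $1/N_2\le1/3+1/2$. We accordingly adopt $N=n=1$.

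We first evaluate the yield of the lowest order formula (\ref{LO}), with $\bar\Gamma_M=0.1$ as in ref.~\cite{Epele}, $\eta=M^2$ and $\alpha=1/137$. Writing $r=y-1$,
\[
Y_{\rm LO}=\frac{\sqrt2\,\bar\Gamma_M}{4\pi\alpha^2}\,[R(R-1)]^{3/2}
\int_0^\infty\frac{dr}{(1+r)^4}\,\frac{r^2}{(r^2+\bar\Gamma_M^2)(1+r^2)} .
\]
For $0.1\le r\le1$ the last fraction is at least $1/2.02$. The integral therefore exceeds $0.103$, and
\begin{equation}
Y_{\rm LO}>21\,[R(R-1)]^{3/2}.
\label{YLO}
\end{equation}
The ordinary $S$ wave limit, $\sigma_M\le16\pi/s$, gives $Y\le1/\pi$ for a line lying above $M^2$. With this width, the example $m=M=1$ TeV of ref.~\cite{Epele} already exceeds that limit by a factor of more than 180.

\begin{table}[t]
\begin{center}
\begin{tabular}{c|c|ccc}
$m/M$ & lowest order & i) & i), ii) & i), ii), iii)\\
 & Eq.~(\ref{YLO}) & Eq.~(\ref{A}) & Eq.~(\ref{B}) & Eq.~(\ref{C})\\ \hline
$10$ & $>1.5\times10^5$ & $1.2$ & $0.26$ & $0.33$\\
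$10^2$ & $>1.6\times10^8$ & $0.63$ & $2.4\times10^{-2}$ & $3.3\times10^{-3}$\\
$10^3$ & $>1.6\times10^{11}$ & $0.43$ & $2.4\times10^{-3}$ & $3.3\times10^{-5}$
\end{tabular}
\end{center}
\caption{\small The yield $Y$ of the lowest order calculation, and the upper limits on $Y$ under the conditions indicated, for $\Lambda=3m/2$, $N=n=1$ and $\eta=M^2$.}
\label{table}
\end{table}

Table~\ref{table} extends the comparison to strong binding. For a narrow line, the new limits may also be compared with the requirement $\Gamma_{\gamma\gamma}\le\Gamma_M\le0.1M$ imposed in ref.~\cite{Barrie}. For $m$ below about $15M$ they add nothing to it. Eq.~(\ref{Cnum}) is the stronger restriction for $m\ge16M$, and so is Eq.~(\ref{B}) for $m\ge25M$. Beyond these values the gain grows without limit. Cutting off Eq.~(\ref{LO}) at the partial wave limit is thus not enough to make it consistent in the two scale scenario.

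In the equivalent photon approximation, the proton cross section in a mass window $D$ is the integral of $\sigma_M$ with the photon luminosity ${\cal L}(s)$. By Eq.~(\ref{Y}),
\begin{equation}
\sigma_{pp}=\int_Dds\,{\cal L}(s)\,\sigma_M(s)\le
8\pi^2\,Y\,\max_{s\in D}\frac{{\cal L}(s)}{w(s)\min(1,M^2/s)} .
\end{equation}
This holds separately for the elastic, semi-elastic and inelastic luminosities. None of them depends on $m$, so that the three laws of decrease carry over to each contribution. For a narrow line $\sigma_{pp}=8\pi^2{\cal L}(M^2)\,\Gamma_{\gamma\gamma}/M$.

As an example we take $M=750$ GeV in $pp$ collisions at 13 TeV. The inclusive luminosity of Harland-Lang, Khoze and Ryskin \cite{HKR} gives in this case $\sigma_{pp}=91\ {\rm fb}\times\Gamma_{\gamma\gamma}/{\rm GeV}$, with an uncertainty of 15--20\%. For $m\ge5$ TeV, Eqs.~(\ref{B}) and (\ref{Cnum}) become
\begin{align}
\sigma_{pp}&\le0.14\ {\rm nb}\times\frac{1\ {\rm TeV}}m&&\mbox{under i), ii)},\\
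\sigma_{pp}&\le0.89\ {\rm nb}\times\Big(\frac{1\ {\rm TeV}}m\Big)^2&&\mbox{under i), ii), iii)}.
\end{align}
For $m=75$ TeV the second limit is $0.16$ pb. Conversely, under the same conditions a production cross section of 10 fb would place the monopole mass below about 300 TeV, whatever the decay channel in which the signal was seen.

\section{Conclusions}

We have studied the production of monopolium by photon fusion without expanding in the magnetic coupling. The forward dispersion relation and unitarity lead to the inequality (\ref{master}), which is saturated by an explicit amplitude. When monopolium is light and its structure appears only at $\Lambda\propto m$, the integrated cross section at fixed $M$ is bounded by a multiple of

\begin{itemize}
\item[i)] $1/\ln m$, if a bounded number of partial waves takes part in equal helicity scattering below $\Lambda$;

\item[ii)] $1/m$, if in addition the opposite helicity amplitude does not resonate below $\Lambda$;

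\item[iii)] $1/m^2$, if the inelasticity of that channel is also bounded.
\end{itemize}

\noindent Each law is optimal under its hypotheses, and in the first two cases so is the leading constant. They exclude the $m^3$ growth found at lowest order, and they improve on the partial wave limit by factors which diverge with $m/M$.

Our results are upper limits, and the actual cross section still depends on dynamics which we cannot solve. The limits leave room for an observable monopolium at the LHC even when monopole pairs are far beyond its reach. The observation of such a state would fix an energy by which further structure must appear in light-by-light scattering. In the two scale scenario this is an upper limit on the mass of the monopole.

\end{document}
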